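\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\e}{\epsilon}

\begin{document}
\title[The critical weight for Cauchy data]{The critical weight in quantum ergodic restriction: Cauchy data and geodesic crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponents $s\ge0$ for which quantum ergodicity of a sequence of quasimodes always passes to its Cauchy data on a hypersurface $H$, weighted by $|1+h^2\Delta_H+ih^{2/3}|^{-s}$, with no subsequence removed. This holds for $s<1/2$ and fails for $s>1/2$. At $s=1/2$ it holds exactly when geodesic segments of unit length cross $H$ a bounded number of times, and hence whenever the metric and $H$ are real analytic. On the sphere the counterexamples are orthonormal bases of eigenfunctions satisfying QUE. We thereby answer a question of Christianson, Toth and Zelditch, and we disprove a conjecture of Galkowski.
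\end{abstract}

\maketitle

\section{Introduction}

The quantum ergodic restriction (QER) problem asks whether eigenfunctions which equidistribute on a manifold also equidistribute on a hypersurface. Let $(M,g)$ be a closed Riemannian manifold of dimension $n\ge2$, and let $H\subset M$ be a smooth closed embedded hypersurface with unit normal $\nu$. Put $P=-h^2\Delta_g-1$. We study sequences of smooth functions, indexed by $h\to0$, such that
\begin{equation}\label{qm}
\|u_h\|_{L^2(M)}=1,\qquad \|Pu_h\|_{L^2(M)}=o(h).
\end{equation}
The main examples are eigenfunctions $\varphi_j$ with eigenvalues $\lambda_j^2=h_j^{-2}$. The sequence is \emph{quantum ergodic} if its defect measure is normalized Liouville measure on $S^*M$. An orthonormal basis is \emph{QUE} if the whole basis is such a sequence. We write
\[
u_D=u|_H,\qquad u_N=hD_\nu u|_H,\qquad Q=1+h^2\Delta_H .
\]
The symbol $1-|\eta|^2$ of $Q$ vanishes on the glancing set $S^*H$.

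Christianson, Toth and Zelditch \cite[Theorem 1]{CTZ} proved that for every quantum ergodic sequence $u=u_h$ and every symbol $a$ of order zero, with principal part $a_0$,
\begin{multline}\label{ctz}
\la Op_H(a)u_N,u_N\ra+\la Op_H(a)Qu_D,u_D\ra\\
\longrightarrow\frac4{\operatorname{vol}(S^*M)}\int_{B^*H}a_0\,(1-|\eta|^2)^{1/2}\,dy\,d\eta .
\end{multline}
Their result extends the boundary case \cite{GL,HZ,Bu}. In contrast with QER for Dirichlet data alone \cite{TZ,DZ}, it needs no asymmetry of $H$ and no extraction of a subsequence. However, the factor $Q$ suppresses whatever happens near $S^*H$. After dividing by $Q$, they obtained convergence only along a subsequence of density one \cite[Theorem 2]{CTZ}, and they left open whether QUE gives it for the full sequence.

Galkowski \cite[Theorem 4]{G} showed that one can divide by $Q^s$ for any $s<1/2$ and keep the full sequence, after cutting off to $Q\ge h^{2/3}$. His proof refines the bound $\|u_N\|=O(1)$ of \cite{CHT,T2}. At the critical exponent he obtained uniform bounds in two cases: for $Q\ge h^{2/3-\e}$ if $H$ has finite order contact with geodesics, and for $Q\ge h^{1-\e}$ if $H$ is totally geodesic. He conjectured that the critical bound for Dirichlet data holds for every $H$.

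We find the exact range of $s$ for each $H$. Let
\[
\Lambda=|Q+ih^{2/3}|^{1/2},
\]
and for $s\ge0$ define the weighted microlocal lift of the Cauchy data by
\[
\Phi^s_h(a;u)=\la Op_H(a)\Lambda^{-2s}u_N,u_N\ra_{L^2(H)}+\la Op_H(a)\Lambda^{-2s}Qu_D,u_D\ra_{L^2(H)} .
\]
For $s=0$ this is the left side of \eqref{ctz}.

The \emph{crossing number} $\cN(H)\le\infty$ is the supremum, over geodesic segments of length one, of the number of times at which the segment meets $H$ transversally. We call $(H,s)$ \emph{admissible} if
\[
0\le s<\tfrac12,\qquad\text{or}\qquad s=\tfrac12\ \text{ and }\ \cN(H)<\infty .
\]
The crossing number is finite if $H$ is totally geodesic. By Rolle's theorem and compactness, it is finite if $H$ has finite order contact with geodesics. It is also finite whenever $g$ and $H$ are real analytic, since the fibers of a compact semianalytic set have a bounded number of components \cite{BM}. It is infinite if $H$ is given by $x_n=e^{-1/x_1^2}\sin(1/x_1)$ near the center of a normal coordinate chart.

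Our first result allows general defect measures. Near the covectors over $H$ which are transversal to $H$, a flow invariant measure $\mu$ on $S^*M$ is the product of arclength and a measure on $S^*_HM\setminus S^*H$. Let $\mu_H$ be the image of the latter in $\{|\eta|<1\}\subset T^*H$. For normalized Liouville measure, $d\mu_H=2\,dy\,d\eta/\operatorname{vol}(S^*M)$.

\begin{theorem}\label{t1}
Let $(H,s)$ be admissible, and let $u_h$ satisfy \eqref{qm} and have defect measure $\mu$. If $s=1/2$, assume that $\mu$-almost every geodesic is nowhere tangent to $H$. Then for every symbol $a$ of order zero,
\[
\Phi_h^s(a;u_h)\longrightarrow 2\int a_0\,(1-|\eta|^2)^{1/2-s}\,d\mu_H .
\]
In particular, for every quantum ergodic sequence, and so for every QUE basis,
\begin{equation}\label{limit}
\Phi_h^s(a;u_h)\longrightarrow\omega_s(a):=\frac4{\operatorname{vol}(S^*M)}\int_{B^*H}a_0\,(1-|\eta|^2)^{1/2-s}\,dy\,d\eta .
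\end{equation}
\end{theorem}

Liouville measure satisfies the tangency hypothesis, because the geodesics tangent to $H$ fill out a smooth image of $\R\times S^*H$, which has dimension $2n-2$. At $s=1/2$ the limit \eqref{limit} is a multiple of symplectic volume on $B^*H$, so the damping at $S^*H$ has disappeared.

The second result is the converse.

\begin{theorem}\label{t2}
Suppose that $s\ge0$ and that $(H,s)$ is not admissible.
\begin{enumerate}
\item For every quantum ergodic sequence $u_h$ there is a sequence $\tilde u_h$ satisfying \eqref{qm} such that $\|\tilde u_h-u_h\|\to0$ and $|\Phi^s_h(1;\tilde u_h)|\to\infty$. In particular $\tilde u_h$ is quantum ergodic.
\item If $M$ is the round sphere, there is a QUE orthonormal basis of eigenfunctions for which $\Phi^s_{h_j}(1;\varphi_j)$ is unbounded.
\end{enumerate}
Moreover, for every $H\subset S^n$ there is a QUE orthonormal basis of eigenfunctions for which $\|\varphi_j\|_{L^2(H)}$ is unbounded.
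\end{theorem}

The case $s=1$ answers the question of \cite{CTZ} in the negative. In the proof given there, $Q^{-1}$ is regularized as $(Q+i\e)^{-1}$, with $\e\to0$ after $h\to0$. The last assertion of Theorem \ref{t2} covers that convention, since the Neumann term is bounded for fixed $\e$.

Theorem \ref{t1} rests on the following estimate. Put
\[
\cC u=\big((|Q|+h)^{1/2}u_D,\ u_N\big),\qquad \|u\|_*=\|u\|_{L^2(M)}+h^{-1}\|Pu\|_{L^2(M)} .
\]

\begin{theorem}\label{t3}
Let $s\ge0$. There is a constant $C$ such that
\begin{equation}\label{est}
\|\Lambda^{-s}\cC u\|_{L^2(H)}\le C\|u\|_*
\end{equation}
for all $u\in C^\infty(M)$ and all small $h$ if and only if $(H,s)$ is admissible.
\end{theorem}

Galkowski's conjecture \cite[Remark 1]{G} states that $\|G_h(Q)u_D\|\le C$ for normalized eigenfunctions. Here $G_h(q)=q^{1/4}$ for $q\ge2h$, and $G_h(q)=O(h^{1/4})$ otherwise.

\begin{corollary}\label{c1}
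This conjecture fails for every $H\subset S^n$ with $\cN(H)=\infty$. It holds, on any $M$, if $H$ has definite second fundamental form.
\end{corollary}

If one averages over the spectrum, the threshold moves from $1/2$ to $3/2$, which is where the integral in \eqref{limit} diverges. The exponent in \cite[Theorem 2]{CTZ} is $s=1$.

\begin{corollary}\label{c2}
Let $H$ be arbitrary and $0\le s<3/2$. If an orthonormal basis of eigenfunctions has a quantum ergodic subsequence of density one, then, omitting the eigenvalue zero,
\[
\lim_{L\to\infty}\frac1L\sum_{j\le L}\big|\Phi^s_{h_j}(a;\varphi_j)-\omega_s(a)\big|=0 .
\]
\end{corollary}

\begin{remark}
The proof of Theorem \ref{t1} uses the boundedness of $\|u_h\|_*$, and it uses $Pu_h=o(h)$ only near $H$. After a cutoff it therefore applies to interior hypersurfaces of manifolds with boundary. On a general $M$ the counterexamples of Theorem \ref{t2} are quasimodes. We do not decide whether the exact eigenfunctions of a particular manifold, for instance one of negative curvature, satisfy \eqref{limit} for larger $s$.
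\end{remark}

To prove \eqref{est} we first bound the unsigned flux of $u$ through a slab around $H$ which is thick enough for Egorov's theorem to apply. This is the step where the crossing number enters. A commutator with band-limited coefficients, whose positivity is exact, then shrinks the slab to the width allowed by the uncertainty principle. The use of thickened hypersurfaces and of dyadic bands of normal frequency comes from Tacy \cite{T2} and Galkowski \cite{G}, although we do not rely on their estimates. Away from $S^*H$ we use the Rellich identity, as in \cite{CTZ}. A similar difference between smooth and analytic data at an endpoint was found for restrictions in codimension two by Wang and Zhang \cite{WZ}.

\section{Commutator approach: Proof of the estimate in Theorem \ref{t3}}\label{s2}

In this section $(H,s)$ is admissible, $\|u\|_*=1$, and $h$ is small. The necessity of admissibility is proved in \S\ref{s4}. Implied constants do not depend on $u$, $h$ or the scales $\delta,\theta$ below. We use one known restriction estimate \cite{Tat,BGT,T1}:
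\begin{equation}\label{bgt}
\|u_D\|_{L^2(H)}\lesssim h^{-1/4}\|u\|_* .
\end{equation}

\subsection{An equation in the normal variable}\label{s21}
Fix $\chi\in C_c^\infty((-\frac12,\frac12);[0,1])$ equal to $1$ near $0$. By ellipticity, $(1-\chi(P))u$ is $O(h)$ in the semiclassical Sobolev space $H_h^2(M)$. Its Cauchy data are therefore $O(h^{1/2})$ in $H^1_h(H)\times L^2(H)$.

Let $(x,y)\in(-4\e_0,4\e_0)\times H$ be Fermi coordinates, with dual variables $(\xi,\eta)$ and volume form $J\,dx\,d\sigma_H$. Writing $D=D_x$, we have
\[
J^{1/2}PJ^{-1/2}=(hD)^2-Q(x)+O_{L^2\to L^2}(h^2).
\]
Here $Q(x)$ is self-adjoint on $L^2(H)$, its principal symbol is $q=1-|\eta|^2_{g_x}$, and $Q(0)=Q$. The symbol of $P$ is $p=\xi^2-q$. Let $\Pi=\chi_1(Q)$, where $\chi_1\in C_c^\infty(\R;[0,1])$ equals $1$ on a large interval, and put
\[
v=\cT u:=\chi(x/\e_0)\,\Pi J^{1/2}\chi(P)u .
\]
The factor $\Pi$ changes $v$ only by $O(h^\infty)$. We regard $v$ as a function of $x\in\R$ with values in a spectral subspace on which $Q$ is uniformly bounded. It satisfies
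\begin{equation}\label{ode}
\cP v:=\big((hD)^2-Q-R(x)\big)v=hf,\qquad \|v\|+\|hDv\|+\|f\|\lesssim1 .
\end{equation}
Here $R(x)$ is $\Pi(Q(x)-Q)\Pi$ multiplied by a cutoff equal to $1$ for $|x|\le\e_0$. It is self-adjoint, $R(0)=0$, and $R',R''$ are uniformly bounded operators. Set $K=R'(0)$.

The Cauchy data of $u$ and $v$ differ by $O(h^{1/2})$ in $H_h^1\times L^2$, and $\|\Lambda^{-s}\|\le h^{-1/6}$. In view of \eqref{bgt}, it is enough to prove
\begin{equation}\label{goal}
\|\Lambda^{-s}|Q|^{1/2}v(0)\|+\|\Lambda^{-s}hDv(0)\|\lesssim1 .
\end{equation}
We may assume $s>0$, since $\Lambda$ is bounded on the range of $\Pi$.

For a function $\zeta$ on $\R$, write
\[
v_\theta^\zeta=\zeta(hD/\theta)v,\qquad T_\theta^\zeta=v_\theta^\zeta(0).
\]
For $\zeta\in C_c^\infty$ and $h^{1/2}\le\theta\le4$ we have
\begin{align}
\cP v_\theta^\zeta&=\frac h{i\theta}R'(x)v_\theta^{\zeta'}+O_{L^2}(h),\label{comm}\\
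\|T_\theta^\zeta\|&\lesssim(\theta/h)^{1/2}\|\la\theta x/h\ra^{-2}v_\theta^\zeta\|,\label{bern}\\
QT_\theta^\zeta&=\theta^2T_\theta^{\xi^2\zeta}-\frac h{i\theta}KT_\theta^{\zeta'}+O_{L^2(H)}\big((h\theta)^{1/2}\big).\label{rel}
\end{align}
To prove \eqref{comm}, insert $R(x')-R(x)=(x'-x)R'(x)+O(|x-x'|^2)$ in the kernel of $[\zeta(hD/\theta),R]$. The remainder is $O(h^2/\theta^2)$ by Schur's test. This argument needs only $\zeta'\in C_c^\infty$. Next, Cauchy--Schwarz gives, for any $w$,
\[
\|(\zeta(hD/\theta)w)(0)\|\lesssim(\theta/h)^{1/2}\|\la\theta x/h\ra^{-2}w\| .
\]
Using this with a cutoff equal to $1$ on $\operatorname{supp}\zeta$ gives \eqref{bern}. Using it on the last term of $Qv=(hD)^2v-xKv-\big((R-xK)v+hf\big)$ gives \eqref{rel}.

\subsection{The classical flux}
Fix a small $t_0>0$. By a \emph{trajectory} we mean an integral curve of $H_p$, for $0\le t\le t_0$, which lies in $\{|p|\le\frac12\}$ and meets $\{|x|\le\e_0\}$. It stays in $\{|x|<2\e_0\}$. The functions $x(t)$ form a bounded set in $C^\infty$, and $\dot x=2\xi$, $\ddot x=2\partial_xq$. For $0<\delta\le1$ put
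\[
\ell=\delta^{11/10},\qquad N_\delta=1+\sup\int_0^{t_0}\ell^{-1}\la x/\ell\ra^{-2}|\dot x|\,dt ,
\]
with the supremum over all trajectories. The integral is the total variation of $\arctan(x/\ell)$.

\begin{lemma}\label{classical}
\begin{enumerate}
\item For every $H$ and $\e>0$, $N_\delta\le C_\e\delta^{-\e}$.
\item $N_\delta\lesssim1+\cN(H)$.
\item For each fixed $C_0$, every trajectory satisfies
\[
\int_0^{t_0}\delta^{-1}\la x/\ell\ra^{-2}\,1_{\{|\dot x|\le C_0\delta\}}\,|\ddot x|\,dt\lesssim N_\delta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Divide $[0,t_0]$ into intervals $I$ of length comparable to $\delta^\e$. On each $I$, a Taylor polynomial $X$ of degree depending only on $\e$ satisfies $\|x-X\|_{C^2(I)}\lesssim\ell$. Hence $\la x/\ell\ra\asymp\la X/\ell\ra$. It follows that each of the variations over $I$ of $\arctan(x/\ell)$ and $\arctan(X/\ell)$ is at most a constant times the other, plus $O(|I|)$. The second is at most $\pi\deg X$. Now sum over $I$.

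(2) Translate the initial point of the trajectory by $\sigma$ in the $x$ coordinate, and let $x(t,\sigma)$ be the normal coordinate of the resulting geodesic. For $t_0$ and $|\sigma|$ small, this geodesic has length at most one and $\frac12\le\partial_\sigma x\le2$. So there is a fixed $c>0$ such that, where $|x(t)|<c$, the equation $x(t,S(t))=0$ defines a smooth function $S$ with $|S|\asymp|x|$. Differentiating the equation gives $|\dot x|\lesssim|\dot S|+|S|$. Thus
\[
\ell^{-1}\la x/\ell\ra^{-2}|\dot x|\lesssim\ell^{-1}\la S/\ell\ra^{-2}|\dot S|+1 .
\]
A time with $S(t)=\sigma$ and $\dot S(t)\ne0$ is a transversal crossing of the geodesic with parameter $\sigma$. By the area formula, the first term on the right has integral at most $\pi\cN(H)$. Where $|x|\ge c$ the integrand is bounded.

(3) Use the intervals and polynomials of (1) with $\e=1/10$, so that $|I|\asymp\ell/\delta$. Put
\[
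A_I=\sup_I\la X/\ell\ra^{-2},\qquad B_I=\min\big(1,\ \delta^{-1}\sup_I|\dot X|\big).
\]
The polynomial $\dot X$ has boundedly many intervals of monotonicity, and $|\dot X|\lesssim\delta$ wherever $|\dot x|\le C_0\delta$. Hence $I$ contributes $O(A_IB_I+|I|)$ to the integral.

By equivalence of norms on polynomials, the range of $X/\ell$ on $I$ is an interval of length $\gtrsim\ell^{-1}|I|\sup_I|\dot X|\gtrsim B_I$. This interval contains a point $z$ with $\la z\ra^{-2}=A_I$. So the variation of $\arctan(X/\ell)$ on $I$ is $\gtrsim A_IB_I$. By the comparison in (1), $\sum_IA_IB_I\lesssim N_\delta$.
\end{proof}

\subsection{The flux through a slab}
Let $h^{9/20}\le\delta\le1$ and $r=h/\delta$. Then $r\le\ell\le\delta$ and $\ell\ge h^{99/200}$.

Convolve $\la z\ra^{-2}$ with a nonnegative Schwartz function whose Fourier transform is supported in $[-\frac12,\frac12]$. After normalizing, we obtain a function $b$ with
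\[
b(0)=1,\qquad b\asymp\la z\ra^{-2},\qquad |b^{(j)}|\le C_jb,\qquad\operatorname{supp}\hat b\subset[-\tfrac12,\tfrac12].
\]
Put $b_\rho(x)=\rho^{-1/2}b(x/\rho)$. Let $\psi$ be smooth and real, with $\psi=0$ on $(-\infty,1]$ and $\psi=1$ on $[2,\infty)$, and set $w_\pm=\psi(\pm hD/\delta)v$. For $\rho\ge r$, the semiclassical Fourier transform of $b_\rho w_\pm$ is supported in $\pm\xi\ge\delta/2$. Therefore
\begin{equation}\label{pos}
\pm\la hD\,b_\rho w_\pm,b_\rho w_\pm\ra=\||hD|^{1/2}b_\rho w_\pm\|^2\ge\tfrac\delta2\|b_\rho w_\pm\|^2 .
\end{equation}

\begin{lemma}\label{thick}
For $\zeta\in C_c^\infty(\R)$,
\[
\||hD|^{1/2}b_\ell w_\pm\|^2+\delta^{-1}\|\la x/\ell\ra^{-1}|K|^{1/2}v_\delta^\zeta\|^2\lesssim N_\delta .
\]
\end{lemma}

\begin{proof}
The principal symbol $k$ of $K$ is compactly supported, and $|k|\le|\partial_xq|+C|x|$. Let $E$ be a self-adjoint quantization on $H$ of $e=2(k^2+\delta^2)^{1/2}$. We have $|\partial^\alpha e|\lesssim\delta^{-|\alpha|}e$ and $h/\delta^2\le h^{1/10}$. The operators $E-\delta$ and $E^2-K^2-\delta^2$ have principal symbols comparable to $e$ and $e^2$. The symbolic square root construction writes each of them as $B^*B+O(h^\infty)$. Hence $E\ge0$ and $K^2\le E^2$. Since the square root is operator monotone, $|K|\le E$.

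The left side of the lemma is thus at most $\la\mathcal Bu,u\ra$, where
\begin{multline*}
\mathcal B=\cT^*\Big(\pm\psi(\pm hD/\delta)\,b_\ell\,hD\,b_\ell\,\psi(\pm hD/\delta)\\
+\delta^{-1}\bar\zeta(hD/\delta)\la x/\ell\ra^{-2}E\,\zeta(hD/\delta)\Big)\cT\ge0 .
\end{multline*}
By the composition formula, $\mathcal B$ belongs to the class $\Psi_\ell(m)$ of \S\ref{a1}, with
\[
m=1+1_{\{|x|\le\e_0\}}\la x/\ell\ra^{-2}\big(\ell^{-1}|\xi|+\delta^{-1}1_{\{|\xi|\le C\delta\}}|\partial_xq|\big).
\]
Here we used $\delta^{-1}\la x/\ell\ra^{-2}(|x|+\delta)\lesssim1$. The integral of $m$ along a trajectory is $O(N_\delta)$, by the definition of $N_\delta$ and Lemma \ref{classical}(3). Lemma \ref{avg} completes the proof.
\end{proof}

We now reduce the width of the slab from $\ell$ to $r$.

\begin{lemma}\label{thin}
$\||hD|^{1/2}b_rw_\pm\|^2\lesssim N_\delta$.
\end{lemma}

\begin{proof}
We treat $w=w_+$; the other sign is the same. Let $F(x)=\int_{x/\ell}^{x/r}b(z)^2dz$. Then $F'=b_r^2-b_\ell^2$ and $|F|\lesssim\la x/\ell\ra^{-3}$. The semiclassical Fourier transform of $F$ is supported in $|\xi|\le\delta$. Since $F$ commutes with $Q+R(x)$,
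\[
\tfrac ih[\cP,F]=2b_r\,hD\,b_r-2b_\ell\,hD\,b_\ell .
\]
By \eqref{pos}, Lemma \ref{thick} and \eqref{comm},
\[
\||hD|^{1/2}b_rw\|^2\lesssim N_\delta+h^{-1}|\la\cP w,Fw\ra|\lesssim N_\delta+\delta^{-1}|\la FR'v_\delta^{\psi'},w\ra| .
\]
We may replace $R'$ by $K$ at the cost of a bounded error, because $|xF|\lesssim\ell\le\delta$. The function $FKv_\delta^{\psi'}$ has frequencies in $[0,3\delta]$. So we may also replace $w$ by $v_\delta^\zeta$, where $\zeta\in C_c^\infty$ equals $\psi$ on $[0,3]$. What remains is at most
\[
C\delta^{-1}\|\la x/\ell\ra^{-1}|K|^{1/2}v_\delta^{\psi'}\|\ \|\la x/\ell\ra^{-1}|K|^{1/2}v_\delta^{\zeta}\|,
\]
which is $O(N_\delta)$ by Lemma \ref{thick}.
\end{proof}

\subsection{Traces of frequency bands}
From now on $\theta$ runs over the numbers $2^jh^{1/3}$, $j\in\mathbb Z$, which lie in $[h^{4/9},4]$.

\begin{lemma}\label{trace}
If $\zeta\in C_c^\infty$ is supported in $\{\frac12\le|\xi|\le2\}$, then
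\begin{equation}\label{tr1}
\theta\|T_\theta^\zeta\|^2\lesssim N_{\theta/4},\qquad\sum_{\theta\ge4h^{1/3}}\theta\|T_\theta^\zeta\|^2\lesssim N_{h^{1/3}} .
\end{equation}
For any $\zeta\in C_c^\infty$ and $\theta\le1$,
\begin{equation}\label{tr2}
\||K|^{1/2}T_\theta^\zeta\|^2\lesssim h^{-1}\theta^2N_\theta .
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{bern} also holds with $|K|^{1/2}v$ in place of $v$. Together with Lemma \ref{thick} for $\delta=\theta$, it gives \eqref{tr2}.

Let $\zeta$ be as in \eqref{tr1} and let $\theta\ge4\delta$. Then $v_\theta^\zeta=\zeta(hD/\theta)(w_++w_-)$. Since $|b(z)-b(z')|\lesssim|z-z'|\la z-z'\ra^2b(z')$, Schur's test gives
\[
\|[b_r,\zeta(hD/\theta)]w_\pm\|\lesssim(\delta/\theta)\|b_rw_\pm\| .
\]
By Plancherel's theorem, \eqref{pos} and Lemma \ref{thin},
\begin{equation}\label{sq}
\sum_{\theta\ge4\delta}\theta\|b_rv_\theta^\zeta\|^2\lesssim N_\delta .
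\end{equation}
Taking $\delta=\theta/4$ and using \eqref{bern} proves the first part of \eqref{tr1}.

For the second part take $\delta=h^{1/3}$, so that $r=\delta^2$. Let $Y=b(x/r)^2v_\theta^\zeta$. Then $Y(0)=T_\theta^\zeta$, and $Y$ has frequencies in $|\xi|\ge\theta/4$. Uniformly in $c\in\R$,
\[
\int_{|\xi|\ge\theta/4}\frac{d\xi}{1+(\theta\delta)^{-2}(\xi^2-c)^2}\lesssim\delta .
\]
Fourier inversion and Cauchy--Schwarz in each eigenspace of $Q$ therefore give
\[
\|Y(0)\|^2\lesssim r^{-1}\|Y\|^2+r^{-1}(\theta\delta)^{-2}\|((hD)^2-Q)Y\|^2 .
\]
We have
\[
((hD)^2-Q)Y=[(hD)^2,b(x/r)^2]v_\theta^\zeta+b(x/r)^2(R+\cP)v_\theta^\zeta .
\]
Use \eqref{comm}, the relations $h/r=\delta$ and $h/\theta\le\delta^2$, and the bound $\|b(x/r)R(x)\|\lesssim\delta^2$. The result is
\[
\|T_\theta^\zeta\|^2\lesssim\|b_rv_\theta^\zeta\|^2+\|b_rv_\theta^{\xi\zeta}\|^2+\|b_rv_\theta^{\zeta'}\|^2+h^{2/3}\theta^{-2}.
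\]
Multiply by $\theta$ and sum, using \eqref{sq}.
\end{proof}

\subsection{Summing the bands}
Let $\theta_0\asymp h^{4/9}$ be the smallest $\theta$. Choose $\zeta_0\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. For $\theta=\theta_0$ let $\zeta=\zeta_0$, and for $\theta>\theta_0$ let $\zeta(\xi)=\zeta_0(\xi)-\zeta_0(2\xi)$. Up to $O(h^\infty)$,
\[
v(0)=\sum_\theta d_\theta,\quad hDv(0)=\sum_\theta n_\theta,\qquad\text{where }\ d_\theta=T_\theta^\zeta,\quad n_\theta=\theta T_\theta^{\xi\zeta}.
\]

\emph{The bands $\theta\ge4h^{1/3}$.} Put $c_\theta^2=h\theta^{-2}+\theta\sum\|T_\theta^{\tilde\zeta}\|^2$, where $\tilde\zeta$ runs over $\zeta$, $\xi\zeta$, $\xi^2\zeta$, $\zeta'$, $\zeta/\xi$ and $(\zeta/\xi)'$. Then
\begin{equation}\label{csum}
\sum_\theta\theta^{1-2s}c_\theta^2\lesssim1 .
\end{equation}
For $s<1/2$ this follows from the first part of \eqref{tr1} and Lemma \ref{classical}(1). For $s=1/2$ it follows from the second part and Lemma \ref{classical}(2).

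Since $h/\theta\le h^{2/3}\le\theta^2$, \eqref{rel} gives
\[
\|d_\theta\|\lesssim c_\theta\theta^{-1/2},\qquad\|\Lambda^2d_\theta\|\lesssim c_\theta\theta^{3/2}.
\]
Applied to $\zeta/\xi$, it gives $n_\theta=\tilde n_\theta+O((h/\theta)^{1/2})$, where
\[
\tilde n_\theta=\frac1\theta\Big(QT_\theta^{\zeta/\xi}+\frac h{i\theta}KT_\theta^{(\zeta/\xi)'}\Big),\qquad
\|\tilde n_\theta\|\lesssim c_\theta\theta^{1/2},\qquad\|\Lambda^{-2}\tilde n_\theta\|\lesssim c_\theta\theta^{-3/2}.
\]
The errors $n_\theta-\tilde n_\theta$ add up to $O(h^{1/3})$, which is negligible in \eqref{goal}. For dyadic $\tau$, let $E_\tau=1_{[\tau,2\tau)}(\Lambda)$. The four bounds above imply
\[
\|E_\tau\Lambda^{1-s}d_\theta\|+\|E_\tau\Lambda^{-s}\tilde n_\theta\|\lesssim\theta^{1/2-s}c_\theta\min(\tau/\theta,\theta/\tau)^{s}.
\]
We have $|Q|^{1/2}\le\Lambda$, and the $E_\tau$ are mutually orthogonal. By Schur's test and \eqref{csum}, these bands contribute $O(1)$ to \eqref{goal}.

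\emph{The bands $\theta<4h^{1/3}$.} Let $N=\sup\{N_\delta:h^{9/20}\le\delta\le1\}$. We claim that
\begin{equation}\label{low}
\sum_{\theta<4h^{1/3}}\big(\|n_\theta\|+\||Q|^{1/2}d_\theta\|\big)\lesssim N^{1/2}h^{1/6}.
\end{equation}
This suffices, because $\|\Lambda^{-s}\|\le h^{-s/3}$, and $N^{1/2}h^{1/6-s/3}\lesssim1$ by Lemma \ref{classical} and admissibility.

For $\theta>\theta_0$, \eqref{tr1} gives $\|n_\theta\|\lesssim(N\theta)^{1/2}$. By \eqref{bern}, $\|n_{\theta_0}\|\lesssim(\theta_0^3/h)^{1/2}\lesssim h^{1/6}$. This proves the Neumann part of \eqref{low}.

Let $\sigma$ be smooth, odd and nondecreasing, with $\sigma=1$ on $[1,\infty)$, and put $\Sigma=\sigma(Q/h^{5/6})$. Then $|Q|\le\Sigma Q+h^{5/6}$. Since $\|[K,Q]\|\lesssim h$ and $\widehat{\sigma'}\in L^1$, we have $\|[K,\Sigma]\|\lesssim h^{1/6}$. So $\Sigma$ is uniformly bounded for the norm $\|(|K|+h^{1/6})\cdot\|$ as well as on $L^2(H)$. Interpolation gives
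\[
\||K|^{1/2}\Sigma d_\theta\|\lesssim\||K|^{1/2}d_\theta\|+h^{1/12}\|d_\theta\| .
\]
Pair \eqref{rel} with $\Sigma d_\theta$, and estimate the term containing $K$ by this inequality and \eqref{tr2}. We obtain
\begin{multline}\label{dlow}
\||Q|^{1/2}d_\theta\|^2\lesssim h^{5/6}\|d_\theta\|^2+\big(\theta^2\|T_\theta^{\xi^2\zeta}\|+(h\theta)^{1/2}\big)\|d_\theta\|\\
+N\theta+N^{1/2}h^{7/12}\|d_\theta\| .
\end{multline}
For $\theta>\theta_0$, the traces on the right are $O((N/\theta)^{1/2})$. The right side is then $O(N\theta+Nh^{7/12}\theta^{-1/2})$. Since $h^{1/2}\le\theta<4h^{1/3}$, the square roots of these bounds add up to $O(N^{1/2}h^{1/6})$.

For $\theta=\theta_0$, the second term in \eqref{dlow} is $O(\theta_0^3/h+\theta_0)=O(h^{1/3})$ by \eqref{bern}. For the other terms we write $d_{\theta_0}=v(0)-\sum_{\theta>\theta_0}d_\theta+O(h^\infty)$. Then \eqref{bgt} and \eqref{tr1} give $\|d_{\theta_0}\|\lesssim N^{1/2}h^{-1/4}$, so these terms are $O(Nh^{1/3})$. This proves \eqref{low}, and with it \eqref{est}. \qed

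\section{Proof of Theorem \ref{t1} and Corollary \ref{c2}}\label{s3}

We split $\Phi^s_h=\Phi^{\rm gl}_\e+\Phi^{\rm tr}_\e$ by inserting $\chi(Q/\e)$ and $1-\chi(Q/\e)$ to the right of $Op_H(a)$.

\subsection{The transversal part}
We claim that for every $s\ge0$ and fixed $\e>0$,
\begin{equation}\label{trans}
\Phi_\e^{\rm tr}\longrightarrow2\int a_0\,\Big(1-\chi\Big(\frac{1-|\eta|^2}\e\Big)\Big)(1-|\eta|^2)^{1/2-s}\,d\mu_H .
\end{equation}
Let $A=Op_H(a)(1-\chi(Q/\e))|Q|^{-s}$. This is a pseudodifferential operator of order zero, microsupported away from $S^*H$. Let $a_\e$ be its principal symbol. With $v$ as in \S\ref{s21}, put
\[
\mathcal E(x)=\la A\,hDv,hDv\ra_{L^2(H)}+\la A(Q+R(x))v,v\ra_{L^2(H)} .
\]
By \S\ref{s21} and \eqref{bgt}, $\Phi^{\rm tr}_\e=\mathcal E(0)+o(1)$. Equation \eqref{ode} gives the Rellich identity
\[
\mathcal E'=\tfrac ih\la[A,Q+R]hDv,v\ra+\la AR'v,v\ra+i\la Af,hDv\ra-i\la A\,hDv,f\ra .
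\]
Let $Z\subset T^*H$ be a closed neighborhood of the microsupport of $A$ which is disjoint from $S^*H$. Each term on the right contains a factor $v$ or $hDv$ microlocalized to $Z$. Hence
\[
\limsup_{h\to0}\int_{-\tau}^\tau|\mathcal E'|\,dx\le C_\e\,\mu\{|x|\le\tau,\ (y,\eta)\in Z\}^{1/2}.
\]
The right side tends to $0$ with $\tau$, because the flow is transversal to $H$ over $Z$.

Let $\rho_\tau\ge0$ be smooth, supported in $(-\tau,\tau)$, with integral one. Since $q=\xi^2$ on $S^*M$,
\[
\lim_{h\to0}\int\rho_\tau\mathcal E\,dx=2\int\rho_\tau(x)\,a_\e\,\xi^2\,d\mu .
\]
Along a unit speed geodesic, $dx=\xi\,dt$. So as $\tau\to0$ the right side tends to $2\int a_\e(1-|\eta|^2)^{1/2}d\mu_H$. This proves \eqref{trans}.

We used only that $\|u_h\|_*$ is bounded and that $\mu$ has a product form near the transversal crossings. The argument is unchanged if arclength is multiplied by a continuous density, which then also multiplies $\mu_H$. We need this variant in \S\ref{s4}.

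\subsection{The glancing part}
For small $\e$ we may replace $Op_H(a)$ by $Op_H(a)\chi(Q)$ in $\Phi_\e^{\rm gl}$. Apply Lemma \ref{weights} to this operator, with the weights $\Lambda^{-s}$ and $(|Q|+h)^{1/2}\Lambda^{-s}$. For every $s\ge0$ this gives
\begin{equation}\label{gl}
|\Phi_\e^{\rm gl}|\le C\,\|\chi(Q/\e)\Lambda^{-s}\cC u\|\ \|\Lambda^{-s}\cC u\| ,
\end{equation}
with $C$ independent of $\e$.

Now let $(H,s)$ be admissible. By \eqref{trans} with $a=1$, \eqref{est} and Fatou's lemma, $(1-|\eta|^2)^{1/2-s}$ is $\mu_H$-integrable. So the right side of \eqref{trans} tends to the limit in Theorem \ref{t1} as $\e\to0$. It remains to show that
\begin{equation}\label{vanish}
\lim_{\e\to0}\limsup_{h\to0}\|\chi(Q/\e)\Lambda^{-s}\cC u_h\|=0 .
\end{equation}
If $s<1/2$, apply \eqref{est} with some $s'\in(s,\frac12)$. The upper limit in \eqref{vanish} is then $O(\e^{(s'-s)/2})$.

Let $s=1/2$, write $G^t=\exp(tH_p)$, and regard $S^*H$ as a subset of $S^*M$. We first construct $\beta\in C_c^\infty(T^*M)$, equal to $1$ near $S^*H$, for which
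\begin{equation}\label{cap}
\|\beta\|_{L^2(\mu)}+\|H_p\beta\|_{L^2(\mu)}
\end{equation}
is as small as we wish. Fix $\kappa\in C_c^\infty((-t_0,t_0);[0,1])$ equal to $1$ near $0$. Let $\beta_0\in C_c^\infty(T^*M;[0,1])$ equal $1$ near $S^*H$, and put
\[
\beta_1=\Big(\int\kappa(t)^j(\beta_0\circ G^t)^j\,dt\Big)^{1/j}.
\]
For a large integer $j$ we have $\beta_1>1/2$ on $S^*H$. Integration by parts and H\"older's inequality give $|H_p\beta_1|\le\|\kappa'\|_{L^j}$ wherever $\beta_1>0$. So $\beta=1-\chi(\beta_1)$ is smooth and equals $1$ near $S^*H$. Moreover $|\beta|+|H_p\beta|\le C$, with $C$ independent of $\beta_0$ and $j$. By shrinking $\operatorname{supp}\beta_0$, we can place $\operatorname{supp}\beta$ in any neighborhood of the compact set $\bigcup_{|t|\le t_0}G^t(S^*H)$. This set is $\mu$-null by hypothesis, so \eqref{cap} can be made arbitrarily small.

With $B=Op(\beta)$, write
\[
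u_h=B\chi(P/\e)u_h+(1-B)\chi(P/\e)u_h+(1-\chi(P/\e))u_h .
\]
The third term is $O_\e(h)$ in $H_h^2$, so it contributes $O_\e(h^{1/3})$ to \eqref{vanish}. A point over $H$ with $|p|\le\e$ and $|q|\le\e$ has $\xi^2\le2\e$, so for small $\e$ it lies in the interior of $\{\beta=1\}$. The second term therefore contributes $O(h^\infty)$. Since $Pu_h=o(h)$, the upper limit of $\|B\chi(P/\e)u_h\|_*$ is at most \eqref{cap}. Applying \eqref{est} to this term proves \eqref{vanish}. \qed

\subsection{Proof of Corollary \ref{c2}}
Choose $s_0\in[0,\frac12)$ and $s_1$ with $\max(s,s_0)<s_1<1+s_0$. Let $V_k$ be the span of the $\varphi_j$ with $k\le\lambda_j<k+1$, and let $h=1/k$. On $V_k$ we have $\|u\|_*\lesssim\|u\|$.

We use the Weyl law with sharp remainder on $M$ and on $H$. It gives $\dim V_k\lesssim k^{n-1}$, and $\operatorname{rank}E_\tau\lesssim\tau^2k^{n-1}$ for $h^{1/3}\lesssim\tau\le1$. By \eqref{est} for $s_0$, the operator $E_\tau\Lambda^{-s_1}\cC$ has norm $O(\tau^{s_0-s_1})$ on $V_k$. Its squared Hilbert--Schmidt norm is therefore $O(\tau^{2(1+s_0-s_1)}k^{n-1})$, which is summable over $\tau\le1$. The part of $\Lambda^{-s_1}\cC$ with $\Lambda\ge1$ is bounded on $V_k$. Thus
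\[
\sum_{k\le\lambda_j<k+1}\|\Lambda^{-s_1}\cC\varphi_j\|^2\lesssim k^{n-1}.
\]
Replacing $h$ by $h_j$ changes $\Lambda$ and $|Q|+h$ by bounded factors.

By \eqref{gl}, the Ces\`aro means of $|\Phi^{\rm gl}_\e|$ have upper limit $O(\e^{(s_1-s)/2})$. For fixed $\e$, the terms $\Phi_\e^{\rm tr}$ are bounded, by the Rellich identity. They satisfy \eqref{trans} along the quantum ergodic subsequence. Letting $\e\to0$ completes the proof. \qed

\section{Gaussian beams: Proof of Theorem \ref{t2} and Corollary \ref{c1}}\label{s4}

Suppose that $(H,s)$ is not admissible, and write $\Phi(u)=\Phi_h^s(1;u)$. This is a real quadratic form, and $|\Phi(u)|\le\|\Lambda^{-s}\cC u\|^2$.

Fix $\kappa\in C_c^\infty((-t_0,t_0);[0,1])$ equal to $1$ on $[-t_0/2,t_0/2]$. Let $\gamma:[-t_0,t_0]\to M$ be a unit speed geodesic which is nowhere tangent to $H$. It crosses $H$ at finitely many times $t_i$, at angles $\alpha_i\in(0,\pi/2]$. The Gaussian beam construction \cite{R} gives a function near $\gamma$ which solves $Pz=O_{L^2}(h^{3/2})$, is microlocalized on the lift of $\gamma$ to $S^*M$, and has defect measure $dt$. Multiplying it by $\kappa$, we obtain $z_h\in C^\infty(M)$ with defect measure $\kappa^2dt$ and
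\[
\limsup_{h\to0}\|z_h\|_*\le\|\kappa\|_{L^2}+2\|\kappa'\|_{L^2}.
\]
This bound does not depend on $\gamma$. The Cauchy data of $z_h$ are $O(h^\infty)$ microlocally near $S^*H$, so \eqref{trans} gives
\begin{equation}\label{beam}
\Phi(z_h)\longrightarrow2\sum_i\kappa(t_i)^2(\sin\alpha_i)^{1-2s}.
\end{equation}

The right side can be made arbitrarily large. If $s>1/2$, take a geodesic which crosses $H$ at $t=0$ at a small angle. If $s=1/2$ and $\cN(H)=\infty$, the pigeonhole principle gives geodesics with arbitrarily many transversal crossings in $(-t_0/2,t_0/2)$. Both properties persist under small perturbations. Almost every geodesic is nowhere tangent to $H$, so we can arrange this as well. Hence \eqref{est} fails, which completes the proof of Theorem \ref{t3}.

\subsection{Proof of Theorem \ref{t2}}
For each integer $m$ choose a beam $z_h^m$ for which the limit \eqref{beam} is at least $m^3$. Let $m=m(h)$ tend to infinity slowly enough, and put $Z_h=z_h^m/m$. Then $\|Z_h\|_*\to0$ and $\Phi(Z_h)\to\infty$. By the parallelogram law,
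\[
\Phi(u_h+Z_h)+\Phi(u_h-Z_h)-2\Phi(u_h)=2\Phi(Z_h).
\]
So for each $h$, one of the three functions $u_h$, $u_h\pm Z_h$ has $|\Phi|\ge\Phi(Z_h)/2$. Normalize this function to obtain $\tilde u_h$. This proves (1).

On $S^n\subset\R^{n+1}$, let $\gamma$ be the great circle in the plane of two orthonormal vectors $e_1,e_2$. The normalized spherical harmonics $z_k=c_k((e_1+ie_2)\cdot X)^k$ are microlocalized on the lift of $\gamma$, with defect measure $dt/2\pi$. Use them in place of $z_h$ above. If $u_h$ is a spherical harmonic of degree $k$, then so is $\tilde u_h$.

The sphere has a QUE basis, by the random construction of \cite{Ze,V}, which we recall. In the eigenspace of degree $k$, of dimension $d_k\ge k$, choose a Haar random orthonormal basis. For a pseudodifferential operator $A$, the normalized trace on this eigenspace tends to the Liouville average of the symbol, since every limit measure is rotation invariant. By concentration of measure, a diagonal matrix element differs from this normalized trace by more than $\e$ with probability $O(e^{-c\e^2d_k})$. The Borel--Cantelli lemma, applied to a countable dense set of symbols, shows that the basis is almost surely QUE.

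Apply the perturbation argument to the first basis vector $u_k$ of each eigenspace. There is a unitary operator $U_k$ on that eigenspace with $U_ku_k=\tilde u_k$ and $\|U_k-I\|\to0$. The image of the basis under these operators is again a QUE basis of eigenfunctions. This proves (2).

Finally, $|z_k|^2=c_k^2\cos^{2k}d(\cdot,\gamma)$. If $\gamma$ is nowhere tangent to $H$, Laplace's method gives
\begin{equation}\label{mass}
|z_k|^2d\sigma_H\rightharpoonup\frac1{2\pi}\sum_i\frac{\delta_{\gamma(t_i)}}{\sin\alpha_i}.
\end{equation}
The total mass on the right can be made arbitrarily large for every $H$. Repeating the argument with the quadratic form $\|u_D\|^2$ proves the last assertion. \qed

\subsection{Proof of Corollary \ref{c1}}
Near $\gamma(t_i)$, the function $z_k|_H$ is microlocalized at a single covector, where $1-|\eta|^2=\sin^2\alpha_i$. By \eqref{mass}, $\|G_h(Q)(z_k|_H)\|^2$ tends to $(2\pi)^{-1}$ times the number of crossings of $\gamma$. If $\cN(H)=\infty$, no uniform bound is possible.

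If the second fundamental form is definite, then $\cN(H)<\infty$, and $\|u_D\|\lesssim h^{-1/6}$ for normalized eigenfunctions \cite{Tat,HT}. Since $|G_h(Q)|\lesssim\Lambda^{-1/2}|Q|^{1/2}+h^{1/6}$, the conjectured bound follows from \eqref{est}. \qed

\section{Appendix}

We refer to \cite{Zw} for semiclassical symbols, quantization and defect measures. Symbols of order zero have an expansion $a\sim\sum h^ja_j$, and $Op_H(1)=I$.

\subsection{Averaging along the flow}\label{a1}
Let $h^{99/200}\le\ell\le1$, and let $m\ge1$ be a Borel function on $T^*M$ which is $O(\ell^{-1})$ on compact sets. We write $\mathcal B\in\Psi_\ell(m)$ if $\mathcal B$ is a pseudodifferential operator microlocalized in $\{|p|\le\frac12\}$ whose full symbols in local charts satisfy
\[
|\partial^\alpha\sigma|\le C_\alpha\ell^{-|\alpha|}m .
\]
Then $\ell\sigma$ lies in the standard class $S_\rho$, with $\rho=99/200<1/2$.

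We use the following facts about that class; see \cite[Chapter 4]{Zw}, \cite[\S3]{DG} and \cite[Appendix A]{DJN}. Operators with bounded symbols are bounded on $L^2$. Composition and changes of chart have full expansions whose $j$th term is $h^j$ times an expression involving at most $2j$ derivatives of the symbols. For bounded $t$ and $U(t)=e^{-itP/h}$, the operator $U(t)^*\mathcal BU(t)$ has full symbol $\sim\sum h^j(L_{j,t}\sigma)\circ G^t$, where $L_{j,t}$ is a differential operator of order at most $2j$.

The terms of these expansions are local, and the remainders can be made smaller than any power of $h$. Since $m\ge1$, pointwise bounds by $m$ are preserved, and no regularity of $m$ is needed.

The next lemma is a form of Kato's smoothing argument \cite{K}.

\begin{lemma}\label{avg}
If $\mathcal B\in\Psi_\ell(m)$ and $\mathcal B\ge0$, then
\[
\la\mathcal Bu,u\ra\lesssim\bar m\,\|u\|_*^2,\qquad\text{where}\quad\bar m=\sup_{|p|\le1/2}\int_0^{t_0}m\circ G^t\,dt .
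\]
\end{lemma}

\begin{proof}
Integrate the expansion of $U(t)^*\mathcal BU(t)$ over $[0,t_0]$. The derivatives of order $\alpha$ of the $j$th term are $O((h/\ell^2)^j\ell^{-|\alpha|}\bar m)$. By $L^2$ boundedness,
\[
\int_0^{t_0}\|\mathcal B^{1/2}U(t)w\|^2dt\lesssim\bar m\|w\|^2\qquad\text{for all }w\in L^2(M).
\]
Apply $\mathcal B^{1/2}$ to the identity $u=U(t)u+\frac ih\int_0^tU(t')Pu\,dt'$, take norms, and average over $t\in[0,t_0]$.
\end{proof}

\subsection{Weights depending on $Q$}

\begin{lemma}\label{weights}
Let $A$ be a compactly microlocalized pseudodifferential operator on $H$. Let $W>0$ be a function on $\R$, possibly depending on $h$, such that $W(q)\le C\la(q-q')/h\ra^{C}W(q')$ for all $q,q'$. Then $W(Q)^{-1}AW(Q)$ is bounded on $L^2(H)$ uniformly in $h$.
\end{lemma}

\begin{proof}
The $j$-fold commutator of $A$ with $Q$ is $O(h^j)$. So all derivatives of $A(t)=e^{itQ/h}Ae^{-itQ/h}$ are uniformly bounded. Let $F_j=1_{[jh,(j+1)h)}(Q)$. Let $\rho$ be a Schwartz function with $\int\rho(t)e^{it\sigma}dt=1$ for $|\sigma|\le1$. Then
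\[
F_jAF_k=F_j\int\rho(t)e^{-it(j-k)}A(t)\,dt\ F_k .
\]
Integration by parts gives $\|F_jAF_k\|=O(\la j-k\ra^{-\infty})$, and Schur's test proves the lemma.
\end{proof}

\begin{thebibliography}{CTZ}

\bibitem[BM]{BM} E. Bierstone and P. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES 67 (1988).

\bibitem[Bu]{Bu} N. Burq, \emph{Quantum ergodicity of boundary values of eigenfunctions: a control theory approach}, Canad. Math. Bull. 48 (2005).

\bibitem[BGT]{BGT} N. Burq, P. G\'erard and N. Tzvetkov, \emph{Restrictions of the Laplace--Beltrami eigenfunctions to submanifolds}, Duke Math. J. 138 (2007).

\bibitem[CHT]{CHT} H. Christianson, A. Hassell and J. A. Toth, \emph{Exterior mass estimates and $L^2$-restriction bounds for Neumann data along hypersurfaces}, Int. Math. Res. Not. (2015).

\bibitem[CTZ]{CTZ} H. Christianson, J. A. Toth and S. Zelditch, \emph{Quantum ergodic restriction for Cauchy data: interior QUE and restricted QUE}, Math. Res. Lett. 20 (2013), arXiv:1205.0286.

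\bibitem[DG]{DG} S. Dyatlov and C. Guillarmou, \emph{Microlocal limits of plane waves and Eisenstein functions}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).

\bibitem[DJN]{DJN} S. Dyatlov, L. Jin and S. Nonnenmacher, \emph{Control of eigenfunctions on surfaces of variable curvature}, J. Amer. Math. Soc. 35 (2022).

\bibitem[DZ]{DZ} S. Dyatlov and M. Zworski, \emph{Quantum ergodicity for restrictions to hypersurfaces}, Nonlinearity 26 (2013).

\bibitem[G]{G} J. Galkowski, \emph{The $L^2$ behavior of eigenfunctions near the glancing set}, Comm. Partial Differential Equations 41 (2016), arXiv:1604.01699.

\bibitem[GL]{GL} P. G\'erard and \'E. Leichtnam, \emph{Ergodic properties of eigenfunctions for the Dirichlet problem}, Duke Math. J. 71 (1993).

\bibitem[HT]{HT} A. Hassell and M. Tacy, \emph{Semiclassical $L^p$ estimates of quasimodes on curved hypersurfaces}, J. Geom. Anal. 22 (2012).

\bibitem[HZ]{HZ} A. Hassell and S. Zelditch, \emph{Quantum ergodicity of boundary values of eigenfunctions}, Comm. Math. Phys. 248 (2004).

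\bibitem[K]{K} T. Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. 162 (1966).

\bibitem[R]{R} J. Ralston, \emph{Gaussian beams and the propagation of singularities}, in Studies in Partial Differential Equations, MAA Stud. Math. 23 (1982).

\bibitem[T1]{T1} M. Tacy, \emph{Semiclassical $L^p$ estimates of quasimodes on submanifolds}, Comm. Partial Differential Equations 35 (2010).

\bibitem[T2]{T2} M. Tacy, \emph{The quantisation of normal velocity does not concentrate on hypersurfaces}, arXiv:1403.6575.

\bibitem[Tat]{Tat} D. Tataru, \emph{On the regularity of boundary traces for the wave equation}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 26 (1998).

\bibitem[TZ]{TZ} J. A. Toth and S. Zelditch, \emph{Quantum ergodic restriction theorems: manifolds without boundary}, Geom. Funct. Anal. 23 (2013).

\bibitem[V]{V} J. M. VanderKam, \emph{$L^\infty$ norms and quantum ergodicity on the sphere}, Int. Math. Res. Not. (1997).

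\bibitem[WZ]{WZ} X. Wang and C. Zhang, \emph{Endpoint eigenfunction restriction estimates in codimension two}, arXiv:2609.18290.

\bibitem[Ze]{Ze} S. Zelditch, \emph{Quantum ergodicity on the sphere}, Comm. Math. Phys. 146 (1992).

\bibitem[Zw]{Zw} M. Zworski, \emph{Semiclassical Analysis}, Grad. Stud. Math. 138, Amer. Math. Soc., 2012.

\end{thebibliography}
\end{document}
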